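# TAILS OF STOCHASTIC DIFFERENTIAL EQUATIONS WITH LINEAR GROWTH DRIVEN BY REGULARLY VARYING LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine the extremal behavior of a multidimensional Lipschitz stochastic differential equation whose noise is regularly varying with index $\alpha$ and whose coefficient is asymptotically homogeneous of degree one and nondegenerate at infinity. The one-big-jump theory for stochastic integrals does not apply to such equations. We prove that the norm of the solution is always regularly varying with index $\alpha$. When the noise has infinite $\alpha$th moment and an associated transfer operator is primitive, the spectral measure of the solution is the eigenmeasure of that operator. For stable and similar noise we obtain exact asymptotics of the form $C(t)u^{-\alpha}(\log u)^{-3/4}\exp(2\sqrt{\alpha\lambda t\log u})$. A value exceeding $u$ is then produced by a number of jumps of order $\sqrt{\log u}$, each of size $u^{o(1)}$.

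**1. Introduction.** Many heavy-tailed models in finance, insurance and physics are specified by an equation

$$Z_t=z_0+\int_0^t\sigma(Z_{s-})\,dX_s, \tag{1.1}$$

where $X$ is a Lévy process and $\sigma$ is a Lipschitz matrix-valued function. Drift and diffusion terms are included by letting time and Brownian motions be coordinates of $X$. To assess the risk in such a model one needs to know how likely it is that $Z_t$ is large, in which direction it then points, and how it got there.

Suppose that $X$ is regularly varying with index $\alpha$. Following work of Applebaum [2], Hult and Lindskog [10] answered these questions for a stochastic integral whose integrand has a finite moment of order $\alpha+\delta$. The integral is large because $X$ makes one big jump, and its tail is a multiple of the tail of $X_1$. See [11] for related results on random series. This theory applies to equations with bounded coefficients or coefficients growing like a power less than one, such as the stable Cox–Ingersoll–Ross model [13]. It stops at linear growth, which is the growth that the Lipschitz condition allows and that multiplicative models have. The integrand $\sigma(Z_-)$ is then at least as heavy-tailed as the noise, and each jump amplifies all later ones.

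What is known at linear growth concerns linear equations. For the scalar stochastic exponential, $\log|Z|$ is a Lévy process, and the theory of infinitely divisible laws with exponential tails can be used [1, 8, 17]. Products of a fixed number of regularly varying factors were studied by Embrechts and Goldie [7] and, for matrices, by Dyszewski and Mikosch [6]. Limit theorems for matrix stochastic exponentials as $t\to\infty$ are given in [3]. For the linear stochastic heat equation, Chong and Kevei [5] proved two-sided tail bounds with a stretched exponential correction in $\log u$ and unmatched constants in the exponent. For nonlinear equations there is a detailed small-noise theory [14, 16], but in that regime a bounded number of jumps decides the rare event. We know of no earlier theorem giving regular variation, or exact tail asymptotics at a fixed time, for general nonlinear equations of linear growth.

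We prove such theorems in every dimension. Suppose that $\sigma(rz)/r\to\sigma_\infty(z)$ as $r\to\infty$ and that large jumps of $X$ can act on the solution from every direction. Then $|Z_t|$ is regularly varying with index $\alpha$ for every regularly varying $X$ (Theorems 3.1 and 3.5). The mechanism depends on whether $\mathrm E|X_1|^\alpha$ is finite.

The infinite case includes all stable processes. Here the relevant object is the operator

$$QH(z)=\int H(\sigma_\infty(z)w)\,\Theta(dw), \tag{1.2}$$

acting on $\alpha$-homogeneous functions, where $\Theta$ is the spectral measure of $X$. When $Q$ is primitive, its eigenmeasure is the spectral measure of $Z_t$, and its principal eigenvalue $\lambda$ governs the size of the tail (Theorem 3.2). For stable and similar noise, Theorem 3.3 gives

$$\mathrm P(|Z_t|>u)\sim h_0e^{\kappa t}\,\frac{(\lambda t)^{1/4}}{2\sqrt\pi}\,\frac{\exp(2\sqrt{\alpha\lambda t\log u})}{u^\alpha(\alpha\log u)^{3/4}} \tag{1.3}$$

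with explicit constants $h_0$ and $\kappa$. The path that realizes this event has no dominating jump of the noise. The process $X$ makes about $\sqrt{\alpha\lambda t\log u}$ large jumps, all of size $u^{o(1)}$, and the running maximum of $|Z|$ at time $s$ is $u^{s/t+o(1)}$ (Theorem 3.4).

As an illustration, let $X$ be the standard Cauchy process and let $dZ_t=(1+Z_{t-}^2)^{1/2}dX_t$, $Z_0=0$. While $\mathrm P(|X_t|>u)\sim 2t/(\pi u)$, we find that

$$\mathrm P(|Z_t|>u)\sim e^{-2t/\pi}\,\frac{(2t/\pi)^{1/4}}{2\sqrt\pi}\,\frac{\exp\sqrt{(8t/\pi)\log u}}{u(\log u)^{3/4}}. \tag{1.4}$$

Section 2 fixes the assumptions and notation. The results are stated and discussed in Section 3 and proved in Section 4. The estimates on which the proofs rest are collected in Section 5.

**2. Regular variation and Lévy-driven equations.** Let $X$ be an $\mathbb R^{d'}$-valued Lévy process with respect to a filtration $(\mathcal F_t)$ satisfying the usual hypotheses. Its triplet, for the truncation $1_{\{|x|\le1\}}$, is $(\Sigma,b,\nu)$. We assume throughout that $X$ is regularly varying with index $\alpha>0$. That is, there are a random variable $R\ge1$, whose tail $\psi(u)=\mathrm P(R>u)$ is regularly varying with index $-\alpha$, and a nonzero finite measure $\Theta$ on the unit sphere such that

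$$\frac1{\psi(u)}\int\varphi(x/u)\,\nu(dx)\to\int\varphi\,d\mu,\qquad \mu(dr,dw)=\alpha r^{-\alpha-1}dr\,\Theta(dw), \tag{2.1}$$

for all bounded continuous $\varphi$ vanishing near $0$. This is equivalent to regular variation of $X_1$ ([10], Lemma 2.1). The convergence persists if, on the left, $\varphi$ is replaced by uniformly bounded functions that vanish on a common ball and converge locally uniformly to $\varphi$.

We have $\psi(u/2)\le C\psi(u)$ for all $u>0$, and $\mathrm E|X_1|^\alpha=\infty$ if and only if $\mathrm ER^\alpha=\infty$. We say that $\nu$ is of *Pareto type* if one can take $\psi(u)=u^{-\alpha}$ for $u\ge1$, and in that case we make this choice.

Let $R,R_1,R_2,\dots$ be i.i.d. and independent of all processes considered. Put $\Pi_0=1$, $\Pi_n=R_1\cdots R_n$ and

$$\Phi_t(u)=\sum_{n\ge0}\frac{t^n}{n!}\mathrm P(\Pi_n>u).$$

Then $\Phi_{s+t}(u)=\sum_n(s^n/n!)\,\mathrm E\Phi_t(u/\Pi_n)$.

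Write $\langle z\rangle=(1+|z|^2)^{1/2}$. For a $d\times d'$ matrix $y$ put

$$q(y)=\int|yw|^\alpha\,\Theta(dw),\qquad \mu f(y)=\int f(yx)\,\mu(dx).$$

We consider $\mathbb R^d$-valued processes $Z_t=z_0+\int_0^tY_s\,dX_s$ with $Y$ predictable, and we set

$$\xi_t=\sup_{s\le t}\langle Z_s\rangle,\qquad F_t(u)=\mathrm P(\xi_t>u),\qquad \widetilde F_t(u)=\mathrm P(R\xi_t>u)=\mathrm EF_t(u/R).$$

We also use $\tau_u=\inf\{t:\langle Z_t\rangle>u\}$ and $\hat Y_s=Y_s/\langle Z_{s-}\rangle$. Our first condition requires no Markov structure.

**(G)** There is $K\ge1$ such that $\|\hat Y_t\|\le K$ always, and $q(\hat Y_t)\ge1/K$ whenever $\langle Z_{t-}\rangle>K$. Moreover, $F_t(u)>0$ for all $t,u>0$.

The second condition concerns equation (1.1).

**(H)** $Y_t=\sigma(Z_{t-})$, where $\sigma$ is Lipschitz and $\sigma_\infty(z)=\lim_{r\to\infty}\sigma(rz)/r$ exists for all $z$. Moreover, $q(\sigma_\infty(z))>0$ for $z\neq0$, and $q(\sigma(z_0))>0$.

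Under (H) the convergence to $\sigma_\infty$ is locally uniform, and (G) holds. The positivity of $F_t(u)$ follows from (5.2) below, since $q(\sigma(Z_s))>0$ for small $s$.

Put $a=1/(2K)$. For $f\in C^2(\mathbb R^d)$ let

$$\mathcal L_yf(z)=\mathcal A_yf(z)+\int_{|x|>a}[f(z+yx)-f(z)]\,\nu(dx),$$

where $\mathcal A_y$ is the generator of the Lévy process $yX$ after the jumps of $X$ with norm above $a$ have been removed. If $\|y\|\le K\langle z\rangle$, Taylor's formula gives

$$|\mathcal A_yf(z)|\le C\sup_{|z'-z|\le\langle z\rangle/2}\big(\langle z'\rangle|\nabla f(z')|+\langle z'\rangle^2\|\nabla^2f(z')\|\big). \tag{2.2}$$

Let $\mathcal T$ be the class of $C^2$ functions that vanish near $0$ and are constant outside a compact set, and write $f_u=f(\cdot/u)$. If $f$ is $C^2$ and constant outside a compact set, then $f(Z_t)-\int_0^t\mathcal L_{Y_s}f(Z_{s-})\,ds$ is a martingale. We call this Dynkin's formula.

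We work on an arbitrary fixed interval $[0,T]$. "Locally uniformly in $t$" means uniformly on $[t_0,T]$ for every $t_0>0$. The constants $c,C>0$ may change from line to line.

**3. Main results.**

3.1. *Regular variation under linear growth.* Our first theorem allows any predictable integrand that is comparable in size to the integral itself. Coefficients may thus be random, time-dependent or path-dependent.

THEOREM 3.1. *Assume* (G) *and $\mathrm E|X_1|^\alpha=\infty$. For every $t>0$, $|Z_t|$ is regularly varying with index $\alpha$, and*

$$\mathrm P\Big(\sup_{s\le t}|Z_s|>u\Big)\sim\mathrm P(|Z_t|>u).$$

*Moreover, $F_s(u)$ for $s<t$, and $\mathrm P(\Pi_n>u)$ for every $n$, are $o(\mathrm P(|Z_t|>u))$.*

REMARK 3.1. In contrast to the integrals of [10], $Z$ is not regularly varying in $\mathbb D[0,t]$ with the $J_1$ topology. Indeed, a limit measure would vanish on each open set $\{x:|x_v|>\varepsilon\text{ for some }v<s\}$ with $s<t$. It would also vanish on the open sets $\{x:|x_t-x_{t-}|>\varepsilon\}$, since $Z$ does not jump at $t$. It would therefore be zero.

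3.2. *The limit measure.* Let $\mathcal H$ be the space of continuous functions on $\mathbb R^d$ that are positively homogeneous of degree $\alpha$. Under (H), formula (1.2) defines a positive operator on $\mathcal H$. It is a nonlinear version of the transfer operator used for products of random matrices by Kesten [12] and by Guivarc'h and Le Page [9]. We impose the following primitivity condition.

**(P)** There are $\lambda>0$, a function $h\in\mathcal H$ that is positive off the origin, and a probability measure $\Gamma$ on the unit sphere such that $\lambda^{-n}Q^nH\to\Gamma(H)h$ uniformly on the sphere for every $H\in\mathcal H$.

It follows that $Qh=\lambda h$ and $\Gamma(h)=1$.

THEOREM 3.2. *Assume* (H), (P) *and $\mathrm E|X_1|^\alpha=\infty$. For every $t>0$, $Z_t$ is regularly varying with index $\alpha$, and*

$$\mathrm P\big(Z_t/|Z_t|\in\cdot\ \big|\ |Z_t|>u\big)\xrightarrow{w}\Gamma .$$

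*Whenever $0<\lambda'<\lambda<\lambda''$, there are $c,C>0$ such that*

$$c\,\Phi_{\lambda't}(u)\le\mathrm P(|Z_t|>u)\le C\,\Phi_{\lambda''t}(u),\qquad u\ge1. \tag{3.1}$$

*In particular, if $\nu$ is of Pareto type, then $\log(u^\alpha\mathrm P(|Z_t|>u))\sim2\sqrt{\alpha\lambda t\log u}$.*

The spectral measure does not depend on $t$, on $z_0$, or on the drift and Gaussian parts of the equation.

3.3. *Exact asymptotics and the extreme sample paths.* The next theorem identifies the remaining factors. For a unit vector $\theta$ and $y=\sigma_\infty(\theta)$, put

$$\begin{aligned}\beta(\theta)={}&\nabla h(\theta)^\top yb+\tfrac12\operatorname{tr}\big(y\Sigma y^\top\nabla^2h(\theta)\big)\\&+\int\big[h(\theta+yx)-h(\theta)-\nabla h(\theta)^\top yx\,1_{\{|x|\le1\}}-h(yx)1_{\{|x|>1\}}\big]\nu(dx)\\&+\int_{|x|>1}h(yx)\,(\nu-\mu)(dx)-\alpha\int h(yw)\log|yw|\,\Theta(dw).\end{aligned}$$

This is the finite part of the divergent expression $\mathcal L_yh(\theta)$.

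THEOREM 3.3. *Assume* (H) *and* (P). *Suppose that $\nu$ is of Pareto type, that $h$ is $C^2$ off the origin, and that for some $\delta>0$,*

$$\int_{|x|>1}|x|^\alpha\,|\nu-\mu|(dx)<\infty,\qquad \|\sigma(z)-\sigma_\infty(z)\|\le C\langle z\rangle^{1-\delta}.$$

*Then* (1.3) *holds for every $t>0$, with*

$$h_0=\frac1\lambda\int h(\sigma(z_0)w)\,\Theta(dw),\qquad\kappa=\int\beta\,d\Gamma .$$

The description of the extreme paths needs no second-order assumptions. Let $N_t$ be the number of jumps of $X$ in $[0,t]$ with norm greater than one.

THEOREM 3.4. *Assume* (H) *and* (P), *and let $\nu$ be of Pareto type. Conditionally on $|Z_t|>u$, the following limits hold in probability as $u\to\infty$:*

$$\sup_{s\le t}\Big|\frac{\log\xi_s}{\log u}-\frac st\Big|\to0,\qquad\frac{N_t}{\sqrt{\alpha\lambda t\log u}}\to1,\qquad\max_{s\le t}\frac{\log^+|\Delta X_s|}{\log u}\to0 .$$

EXAMPLE 3.1. Consider

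$$dZ_t=\sigma_0(Z_t)\,dt+\sigma_1(Z_t)\,dB_t+\sigma_2(Z_{t-})\,dS_t,$$

where $B$ is a Brownian motion and $S$ is an $\alpha$-stable process in $\mathbb R^d$ whose Lévy density $k$ is positive and $C^2$ off the origin. Let the coefficients be Lipschitz and within $O(\langle z\rangle^{1-\delta})$ of their homogeneous limits. Suppose that $\sigma_2(z_0)\ne0$ and that the limit $\sigma_{2,\infty}$ is $C^2$ and invertible off the origin. A change of variables gives

$$QH(z)=\int_{|\theta|=1}H(\theta)\,\frac{k(\sigma_{2,\infty}(z)^{-1}\theta)}{\alpha|\det\sigma_{2,\infty}(z)|}\,d\theta .$$

An integral operator with a continuous positive kernel on a compact space satisfies (P) by Jentzsch's theorem; see [4]. Also, $h=Qh/\lambda$ is $C^2$ off the origin. Thus Theorems 3.1–3.4 all apply.

EXAMPLE 3.2. In (1.4) we have $\alpha=1$, $\Theta(\{\pm1\})=1/\pi$ and $\sigma_\infty(z)=h(z)=|z|$. Hence $\lambda=2/\pi$ and $h_0=1$, and

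$$\kappa=\frac1\pi\int_{|x|>1}\frac{|1+x|-1-|x|}{x^2}\,dx=-\frac2\pi .$$

3.4. *Noise with a finite $\alpha$th moment.* Let $P_s^\infty$ be the transition semigroup of the homogeneous equation $dZ^\infty=\sigma_\infty(Z^\infty_-)\,dX$.

THEOREM 3.5. *Assume* (H) *and $\mathrm E|X_1|^\alpha<\infty$. For every $t>0$, $|Z_t|$ is regularly varying with index $\alpha$. If, in addition, $\mathrm P(R_1R_2>u)\sim2\mathrm E(R^\alpha)\psi(u)$, then, for bounded continuous $f$ vanishing near $0$,*

$$\frac{\mathrm Ef(Z_t/u)}{\psi(u)}\to\int_0^t\mathrm E\int P^\infty_{t-s}f(\sigma(Z_s)x)\,\mu(dx)\,ds . \tag{3.2}$$

The additional condition is convolution equivalence of $\log R$. Formula (3.2) describes one big jump at time $s$, followed by a random evolution under the homogeneous equation.

REMARK 3.2. Condition (H) requires no ellipticity. For the linear equation $dZ=\sum_iA_iZ_-\,dX^{(i)}$ with $z_0\neq0$, it says only that the matrices $\sum_iw_iA_i$, $w\in\operatorname{supp}\Theta$, have no common null vector. We do not treat equations in which the heavy-tailed part of the noise acts linearly from some directions and sublinearly from others.

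The proofs rest on the following idea. The tail $F_t(u)$ is comparable to $\int_0^t\mathrm P(R\xi_s>u)\,ds$. The main difficulty is to show that high levels are entered by a jump from far below, and not by creeping up through many moderate jumps. After rescaling, creeping would give a nonzero solution of a Volterra inequality with zero initial values. Positivity restricts the growth of such a solution and forces it to vanish, much as in Widder's uniqueness theorem for positive temperatures [18].

The mass that enters from far below has an exact power tail. If $\mathrm ER^\alpha=\infty$, such a tail cannot be propagated for a positive time without becoming infinite. The entrance must then occur at the last moment, and this makes the forward equation asymptotically linear.

**4. Proofs.** The lemmas cited in this section are stated and proved in Section 5.

PROOF OF THEOREM 3.1. In this proof and the next, all asymptotic relations hold locally uniformly in $t$. By Lemmas 5.2(iv) and 5.3(i), for every $\varepsilon>0$,

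$$\int_0^tF_s(\varepsilon u)\,ds=o(F_t(u)),\qquad\int_0^t\widetilde F_s(u)\,ds=O(F_t(u)). \tag{4.1}$$

Dynkin's formula and Lemma 5.1 therefore give, for $f\in\mathcal T$,

$$\mathrm Ef(Z_t/u)=\int_0^t\mathrm E[\psi(u/\langle Z_s\rangle)\,\mu f(\hat Y_s)]\,ds+o(F_t(u)).$$

Let $H\in\mathcal H$, $r>0$ and $\varphi(z)=H(z/|z|)1_{\{|z|>r\}}$. Then $\mu\varphi(y)=r^{-\alpha}\int H(yw)\Theta(dw)$. Since

$$\mu\{x:r_1<|yx|\le r_2\}=(r_1^{-\alpha}-r_2^{-\alpha})q(y),$$

there are $f^\pm\in\mathcal T$ with $f^-\le\varphi\le f^+$ for which $\sup_{\|y\|\le K}\mu(f^+-f^-)(y)$ is arbitrarily small. Hence

$$\mathrm E\big[H(Z_t/|Z_t|);|Z_t|>ru\big]=r^{-\alpha}\int_0^t\mathrm E\Big[\psi(u/\langle Z_s\rangle)\int H(\hat Y_sw)\Theta(dw)\Big]ds+o(F_t(u)). \tag{4.2}$$

Take $H=|\cdot|^\alpha$. As $\mathrm P(|Z_t|>u)\asymp F_t(u)$ by Lemma 5.2(iv), we obtain

$$\mathrm P(|Z_t|>ru)\sim r^{-\alpha}\mathrm P(|Z_t|>u).$$

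Next let $r<r'<1$, and choose $f\in\mathcal T$ with $1_{\{|z|\ge r'\}}\le f\le1_{\{|z|>r\}}$. For large $u$, Dynkin's formula at $t\wedge\tau_u$, Lemma 5.1, (4.1) and (4.2) give

$$F_t(u)\le\int_0^t\mathrm E\big(\mathcal L_{Y_s}f_u(Z_{s-})\big)^+ds\le r^{-\alpha}\mathrm P(|Z_t|>u)+o(F_t(u)).$$

Letting $r\uparrow1$ yields $F_t(u)\sim\mathrm P(|Z_t|>u)$, and with it the assertion about the supremum. The last two assertions are contained in Lemma 5.3(i). □

PROOF OF THEOREM 3.2. Put $U_t(u;H)=\mathrm E[H(Z_t/\langle Z_t\rangle);\langle Z_t\rangle>u]$. By (4.2) with $r$ near $1$, this differs by $o(F_t(u))$ from the left side of (4.2) at $r=1$. Under (H),

$$\int H(\sigma(z)w/\langle z\rangle)\Theta(dw)-QH(z/\langle z\rangle)\to0\qquad\text{as }|z|\to\infty .$$

Bounded values of $Z_s$ contribute $O(\psi(u))=o(F_t(u))$ to (4.2). Thus

$$U_t(u;H)=\int_0^t\mathrm EU_s(u/R;QH)\,ds+o(F_t(u)). \tag{4.3}$$

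Define

$$e(H)=\sup_{t_0>0}\limsup_{u\to\infty}\sup_{t_0\le t\le T}\frac{|U_t(u;H)|}{U_t(u;h)}\le\sup_{|\theta|=1}\frac{|H(\theta)|}{h(\theta)},$$

and note that $U_t(u;h)\asymp F_t(u)$.

Let $t\ge t_0$. In (4.3), the times $s<t_0/2$ contribute $O(F_{t_0/2}(u))$. For fixed $v$, the event $u/R<v$ contributes $O(\psi(u))$. Both quantities are $o(F_t(u))$. On the remaining part we have

$$|U_s(u/R;QH)|\le(e(QH)+\gamma)\,U_s(u/R;h),$$

for any given $\gamma>0$, provided that $v$ is large. Comparing with (4.3) for $H=h$ gives $e(H)\le\lambda^{-1}e(QH)$.

Iterating and using (P), we get $e(H)\le|\Gamma(H)|$. Apply this to $H-\Gamma(H)h$ and to $|\cdot|^\alpha-h$, both of which have $\Gamma$-integral zero. Since $U_t(u;|\cdot|^\alpha)\sim F_t(u)$, the result is

$$U_t(u;H)=(\Gamma(H)+o(1))F_t(u). \tag{4.4}$$

This identifies the spectral measure. Inserting (4.4) into (4.3) with $H=h$, and discarding the same two negligible parts, we also obtain

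$$F_t(u)\sim\lambda\int_0^t\widetilde F_s(u)\,ds. \tag{4.5}$$

To prove (3.1), fix $\lambda'<\lambda_1<\lambda<\lambda_2<\lambda''$ and a small $t_0>0$. Choose $u_1\ge1$ so that $F_t(u)/\int_0^t\widetilde F_s(u)ds\in[\lambda_1,\lambda_2]$ for $u\ge u_1$ and $t\in[t_0,T]$. By Lemma 5.2(iv), for all $u>0$,

$$F_t(u)\le C'F_{t_0}(u)+\lambda_2\int_{t_0}^t\mathrm EF_s(u/R)\,ds .$$

Iteration and Lemma 5.2(i) give $F_t(u)\le C'\Phi_{\lambda_2t+Ct_0}(u/u_0)$, where $u_0=4\langle z_0\rangle$ and $C$ does not depend on $t_0$. Since $F_t(u)\asymp F_t(u_0u)$, the upper bound follows.

For the lower bound let $V_t=c\,\Phi_{\lambda_1(t-t_0)}$, with $c$ so small that $V_t\le F_{t_0}(u_1)$ everywhere. For $u\ge1$ we have $V_t(u)=\lambda_1\int_{t_0}^t\mathrm EV_s(u/R)ds$. Hence $D=(V-F)^+$ vanishes for $u<u_1$ and satisfies $D_t(u)\le\lambda_1\int_{t_0}^t\mathrm ED_s(u/R)ds$ for all $u$. By Gronwall's lemma, $D=0$. Taking $t_0$ small proves (3.1).

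Finally, in the Pareto case, with $\ell=\alpha\log u\geq 0$,

$$u^\alpha\Phi_t(u)=\sum_{j\ge0}\frac{\ell^j}{j!}\sum_{n>j}\frac{t^n}{n!}\asymp\sum_{j\ge0}\frac{\ell^jt^{j+1}}{j!(j+1)!}=\sqrt{t/\ell}\;I_1(2\sqrt{t\ell}).$$

The modified Bessel functions satisfy $I_0(x)\sim I_1(x)\sim e^x/\sqrt{2\pi x}$, which gives the last assertion. □

PROOF OF THEOREM 3.3. We may assume that $\delta<\min(1,\alpha)$. Let $\bar h$ be a positive $C^2$ function that equals $h$ on $\{|z|\ge1\}$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $u=e^{\ell/\alpha}$, $\ell\ge0$, put

$$\varphi_u(z)=\bar h(z)\chi(|z|/u),\qquad m_t(\ell)=\mathrm E\varphi_u(Z_t),\qquad J(z)=\int h(\sigma(z)w)\Theta(dw)-\lambda\bar h(z).$$

By Lemma 5.4, $\beta$ extends to an element of $\mathcal H$ and $|J(z)|\le C\langle z\rangle^{\alpha-\delta^2}$. By Theorem 3.1, $\mathrm E\xi_T^p<\infty$ for $p<\alpha$. Hence $j_t=\mathrm EJ(Z_t)$ is bounded and tends to $J(z_0)$ as $t\downarrow0$. Moreover, $\ell\,\mathrm E[|J(Z_t)|;\langle Z_t\rangle>u]$ is bounded.

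(i) *A linear equation for $m$.* Write $\mathcal Ig(\ell)=\int_0^\ell g(v)dv$, and define $r_s$ through Dynkin's formula by

$$m_t=m_0+\int_0^t\big(\lambda\mathcal Im_s+\kappa m_s+\ell j_s+r_s\big)\,ds. \tag{4.6}$$

We claim that for all $\gamma\in(0,1)$ and $t_0>0$,

$$|r_s|\le C(\gamma+1_{\{s<t_0\}})\,m_s+C_{\gamma,t_0}\Big(1+\int_0^sm_v\,dv\Big), \tag{4.7}$$

where $C$ does not depend on $\gamma$ or $t_0$.

We have $\mathrm E[\langle Z_s\rangle^\alpha;\langle Z_s\rangle\le u]\le Cm_s(\ell)$. Lemma 5.2(i) then gives, for $\varepsilon\le1$,

$$u^\alpha F_s(\varepsilon u)\le C_\varepsilon\Big(1+\int_0^sm_v(\ell)\,dv\Big). \tag{4.8}$$

Also,

$$m_s(\ell)=\mathrm E[h(Z_s);\langle Z_s\rangle\le u]+O(1+u^\alpha F_s(u)). \tag{4.9}$$

In view of Lemma 5.4, (4.8) and (4.9), it remains to bound $\mathrm E[H(Z_s);\langle Z_s\rangle\le u]$ for $H=\beta-\kappa h$. Its absolute value is always at most $Cm_s(\ell)$, which suffices for $s<t_0$. For $s\ge t_0$ write it as

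$$\int_0^u\alpha v^{\alpha-1}U_s(v;H)\,dv+O(u^\alpha F_s(u)).$$

Since $\Gamma(H)=0$, (4.4) gives $|U_s(v;H)|\le\gamma\mathrm P(\langle Z_s\rangle>v)$ for all large $v$, uniformly in $s\in[t_0,T]$. The integral is thus at most $C_{\gamma,t_0}+\gamma\mathrm E(\langle Z_s\rangle\wedge u)^\alpha$ in absolute value. Together with (4.8), this proves (4.7).

(ii) *Solving the equation.* On bounded measurable functions on any compact $\ell$-interval, $\mathcal S_t=e^{\lambda t\mathcal I}$ is a semigroup of positive operators, and

$$G_t(\ell):=\mathcal S_t1(\ell)=\sum_{n\ge0}\frac{(\lambda t\ell)^n}{(n!)^2}=I_0(2\sqrt{\lambda t\ell}).$$

Write $\dot G_t=\partial_tG_t$. Since $\mathcal I1(\ell)=\ell$ and $\lambda\mathcal S_t\mathcal I1=\dot G_t$, variation of constants in (4.6) gives

$$m_t=e^{\kappa t}\mathcal S_tm_0+\frac1\lambda\int_0^te^{\kappa(t-s)}j_s\,\dot G_{t-s}\,ds+\int_0^te^{\kappa(t-s)}\mathcal S_{t-s}r_s\,ds. \tag{4.10}$$

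The first two terms are bounded by $CG_t$. Apply (4.7) with fixed $\gamma,t_0$, the identity $\mathcal S_{t-s}G_v=G_{t-s+v}$, and Gronwall's lemma for $\sup_{v\le t,\,\ell\le\ell_1}m_v(\ell)/G_v(\ell)$. The constants do not depend on $\ell_1$, so $m_t\le CG_t$ for all $\ell$ and all $t\le T$.

Now let $\ell\to\infty$. The following relations hold locally uniformly in $t$. For fixed $\eta>0$ and $\ell_0>0$,

$$G_{(t-\eta)^+}(\ell)=o(G_t(\ell)),\qquad G_t(\ell-\ell_0)\sim G_t(\ell).$$

By (4.7), the last term of (4.10) is bounded in absolute value by

$$C(\gamma+t_0)G_t+C_{\gamma,t_0}\int_0^tG_s\,ds,$$

and so it is $o(G_t)$. The function $m_0-\bar h(z_0)$ is bounded and supported in some interval $[0,\ell_0]$, and

$$\mathcal S_t1_{[0,\ell_0]}(\ell)=G_t(\ell)-G_t(\ell-\ell_0)=o(G_t(\ell)).$$

Hence the first term of (4.10) is $(e^{\kappa t}\bar h(z_0)+o(1))G_t$. The measures $\dot G_{t-s}\,ds/G_t$ on $[0,t]$ converge to the unit mass at $s=0$, so the second term is $(e^{\kappa t}J(z_0)/\lambda+o(1))G_t$. Since $\bar h(z_0)+J(z_0)/\lambda=h_0$, we conclude that

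$$m_t(\ell)\sim h_0e^{\kappa t}G_t(\ell).$$

(iii) *Return to the tail.* For $H=h$, the integrand in (4.3) is $\lambda\mathrm E[\psi(u/\langle Z_s\rangle)h(Z_s/\langle Z_s\rangle)]$. By (4.1), (4.4) and (4.9),

$$\mathrm P(|Z_t|>u)\sim\lambda u^{-\alpha}\int_0^tm_s(\ell)\,ds\sim h_0e^{\kappa t}u^{-\alpha}\sqrt{\lambda t/\ell}\;I_1(2\sqrt{\lambda t\ell}).$$

In the last step we used that $m_s\le CG_s$ and that $\int_0^tG_s\,ds$ concentrates at $s=t$. The asymptotics of $I_1$ give (1.3). □

PROOF OF THEOREM 3.4. As in [5], we use Markov's inequality with an exponent close to $\alpha$. Put $\ell=\alpha\log u$, $L=\sqrt{\lambda t\ell}$ and $\varepsilon=L/\ell$, so that $\varepsilon\ell=\lambda t/\varepsilon=L$. By Theorem 3.2, $\mathrm P(|Z_t|>u)=u^{-\alpha}e^{(2+o(1))L}$. An event $A=A(u)$ therefore has vanishing conditional probability if

$$\mathrm P(A,|Z_t|>u)\le Cu^{-\alpha}e^{\varkappa L}\qquad\text{for some }\varkappa<2. \tag{4.11}$$

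Fix a small $\gamma>0$, take $g$ from Lemma 5.5, and put $p=\alpha(1-\varepsilon)$. Suppose that a function $\omega>0$ satisfies

$$\int_{|x|>1}\omega(x)g(z+\sigma(z)x)^p\,\nu(dx)\le\Lambda g(z)^p\qquad\text{for all }z .$$

By Itô's formula and (2.2),

$$e^{-(C+\Lambda)s}g(Z_s)^p\prod_{v\le s,\ |\Delta X_v|>1}\omega(\Delta X_v) \tag{4.12}$$

is a supermartingale, with $C$ independent of $\varepsilon$ and $\omega$. On $\{|Z_t|>u\}$ we have $g(Z_t)^p\ge cu^\alpha e^{-L}$.

First take $\omega\equiv\rho$ and $\Lambda=\rho(1+\gamma)\lambda/\varepsilon$. Let $A=\{N_t\ge\rho L\}$ if $\rho>1$, and $A=\{N_t\le\rho L\}$ if $\rho<1$. Markov's inequality gives the bound in (4.11) with $\varkappa=1+\rho(1+\gamma)-\rho\log\rho$. This is less than $2$ for small $\gamma$, which proves the limit for $N_t$.

Next let $\rho>0$. We have

$$\int_{|x|>u^\rho}g(z+\sigma(z)x)^p\nu(dx)\le C\varepsilon^{-1}e^{-\rho L}g(z)^p.$$

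We may therefore take $\omega(x)=1+ce^{\rho L}1_{\{|x|>u^\rho\}}$, with $c$ small, and $\Lambda=(1+2\gamma)\lambda/\varepsilon$. For $A=\{\max_{s\le t}|\Delta X_s|>u^\rho\}$ we obtain $\varkappa=2+2\gamma-\rho$. This proves the third limit.

Finally, fix $s\in(0,t]$ and $\vartheta>0$, and put $\varepsilon'=\varepsilon/\vartheta$. Use (4.12) with $\omega\equiv1$, on $[s,t]$ with $\varepsilon$ and on $[0,s]$ with $\varepsilon'$. By Lemma 5.2(ii), the moments of $\xi_s$ of order at most $\alpha$ are bounded by a constant times those of $\langle Z_s\rangle$. Hence

$$\mathrm E\big[\xi_s^{\alpha(\varepsilon-\varepsilon')}\langle Z_t\rangle^p\big]\le Ce^{(1+\gamma)L(1-s/t)}\,\mathrm E\xi_s^{\alpha(1-\varepsilon')}\le Ce^{(1+\gamma)L(1+(\vartheta-1)s/t)}.$$

If $\rho>s/t$, take $A=\{\xi_s>u^\rho\}$ and $\vartheta$ slightly above $1$. If $\rho<s/t$, take $A=\{\xi_s<u^\rho\}$ and $\vartheta$ slightly below $1$. In both cases $\xi_s^{\alpha(\varepsilon-\varepsilon')}\ge e^{\rho L(1-1/\vartheta)}$ on $A$, and

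$$\varkappa=2+(\vartheta-1)(s/t-\rho/\vartheta)+O(\gamma)<2$$

for small $\gamma$. Thus $\log\xi_s/\log u\to s/t$ for each $s$. The convergence is uniform because $\xi$ is nondecreasing and the limit is continuous. □

PROOF OF THEOREM 3.5. Let $P_s$ be the semigroup of (1.1). Take $f\in\mathcal T$ vanishing on $\{|z|\le r\}$. The process $Z/u$ solves an equation with coefficient $\sigma(u\,\cdot)/u$. These coefficients have a common Lipschitz constant and converge locally uniformly to $\sigma_\infty$.

For such coefficients, convergence of the initial points implies convergence of the solutions, uniformly on $[0,T]$ in probability ([15], Section V.4). Hence $P_sf_u(uz)\to P_s^\infty f(z)$ locally uniformly in $(s,z)$, and the limit is jointly continuous.

Let $W=4\Pi_N$, where $N$ is an independent Poisson variable with mean $CT$ and $C$ is the constant of Lemma 5.2(i). Then $\mathrm EW^\alpha<\infty$, and that lemma gives, for $s\le T$,

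$$|P_sf_u(z)|\le C\,\mathrm P(W\langle z\rangle>ru),\qquad|P_s^\infty f(z)|\le C\,\mathrm P(W|z|\ge r). \tag{4.13}$$

In particular, $\Xi_sf(y)=\int P_s^\infty f(yx)\mu(dx)$ is well defined and is bounded on $\{\|y\|\le K\}$. We claim that

$$\lim_{\varepsilon\downarrow0}\limsup_{u\to\infty}\frac1{F_t(u)}\Big|\mathrm Ef(Z_t/u)-\int_0^t\mathrm E\big[\psi(u/\langle Z_s\rangle)\,\Xi_{t-s}f(\hat Y_s);\xi_s\le\varepsilon u\big]ds\Big|=0. \tag{4.14}$$

Let $4\varepsilon<\eta<r$ and $\tau=\tau_{\varepsilon u}$. Choose a continuous $\zeta$ with $1_{\{|z|\ge\eta\}}\le\zeta\le1_{\{|z|>\eta/2\}}$. The strong Markov property gives

$$\mathrm Ef(Z_t/u)=\mathrm E[P_{t-\tau}f_u(Z_\tau);\tau\le t].$$

We split this expectation using the weights $1-\zeta(Z_\tau/u)$ and $\zeta(Z_\tau/u)$.

In the first part, $\varepsilon u\le\langle Z_\tau\rangle\le\min(\xi_t,2\eta u)$ for large $u$. By (4.13), its absolute value is at most

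$$C\,\mathrm E\big[F_t\big(u\max(r/W,\varepsilon/2)\big);W>r/(2\eta)\big].$$

By Lemma 5.3(ii) and the reverse Fatou lemma, the upper limit of this expression divided by $F_t(u)$ is at most $C\,\mathrm E[W^\alpha;W>r/(2\eta)]$. Here $C$ does not depend on $\varepsilon$ or $\eta$.

In the second part, $\tau$ is a jump time. By the compensation formula, this part equals

$$\mathrm E\int_0^t1_{\{\xi_s\le\varepsilon u\}}\int(\zeta_uP_{t-s}f_u)(Z_s+\sigma(Z_s)x)\,\nu(dx)\,ds .$$

By (2.1) and the locally uniform convergence above, the inner integral is

$$\psi(u/\langle Z_s\rangle)\big(\mu(\zeta P^\infty_{t-s}f)(\hat Y_s)+o(1)\big),$$

where the error tends to zero uniformly as $\varepsilon\downarrow0$. By (4.13), removing $\zeta$ changes the $\mu$-integral by at most $C\,\mathrm E[W^\alpha;W\ge r/\eta]$. Since $\int_0^t\widetilde F_s(u)ds=O(F_t(u))$, letting $\eta\downarrow0$ proves (4.14).

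The homogeneity of $\sigma_\infty$ and $\mu$ gives $\Xi_sf_\rho=\rho^{-\alpha}\Xi_sf$. Hence (4.14) yields

$$\mathrm Ef(Z_t/(\rho u))=\rho^{-\alpha}\mathrm Ef(Z_t/u)+o(F_t(u)),\qquad\rho>0 .$$

Choose $f$ with $1_{\{|z|>\vartheta\}}\le f\le1_{\{|z|>1\}}$ and let $\vartheta\downarrow1$. With Lemma 5.2(iv) we find that

$$\limsup_{u\to\infty}\frac{\mathrm P(|Z_t|>\rho u)}{\mathrm P(|Z_t|>u)}\le\rho^{-\alpha}.$$

Applying this to both $\rho$ and $1/\rho$ proves regular variation.

Under the additional assumption, induction gives $\mathrm P(\Pi_n>u)\le C^n\psi(u)$ for $n\ge1$. So $F_T\le C\psi$ by Lemma 5.2(i). For $1\le v\le1/\varepsilon$,

$$\mathrm E\big[\psi(u/\langle Z_s\rangle);v<\langle Z_s\rangle\le\varepsilon u\big]\le C\,\mathrm P(R_1R_2>u,\ R_1\wedge R_2>v).$$

The last probability is asymptotic to $2\mathrm E[R^\alpha;R>v]\psi(u)$, because $\mathrm P(R_1R_2>u,R_1\le v)=(\mathrm E[R^\alpha;R\le v]+o(1))\psi(u)$.

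On $\{\langle Z_s\rangle\le v\}$, the ratio $\psi(u/\langle Z_s\rangle)/\psi(u)$ converges boundedly to $\langle Z_s\rangle^\alpha$. Moreover, $\langle Z_s\rangle^\alpha\Xi_{t-s}f(\hat Y_s)=\Xi_{t-s}f(\sigma(Z_s))$ for almost every $s$, and $\mathrm E\xi_T^\alpha<\infty$. Letting $v\to\infty$ in (4.14) proves (3.2) for $f\in\mathcal T$. The general case follows by approximation, since $|Z_t|$ is regularly varying. □

**5. Auxiliary results.**

LEMMA 5.1. *Let $f\in\mathcal T$ and $\gamma>0$. There are $\varepsilon,C>0$ such that, for $u\ge1$ and $\|y\|\le K\langle z\rangle$, with $v=u/\langle z\rangle$ and $\hat y=y/\langle z\rangle$,*

$$|\mathcal L_yf_u(z)-\psi(v)\mu f(\hat y)|\le\gamma\psi(v)+C1_{\{\langle z\rangle>\varepsilon u\}}.$$

*In particular, $|\mathcal L_yf_u(z)|\le C\psi(v)$. Furthermore, if $q(\hat y)\ge1/K$ and $v\ge1$, then*

$$\nu\{x:\langle z+yx\rangle>u\}\ge c\,\psi(v). \tag{5.1}$$

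PROOF. By (2.2), $\mathcal L_yf_u(z)$ is bounded uniformly in $u,y,z$. This settles the case $\langle z\rangle>\varepsilon u$. If $\langle z\rangle\le\varepsilon u$ and $\varepsilon$ is small, then $f_u$ vanishes within distance $\langle z\rangle/2$ of $z$, and

$$\mathcal L_yf_u(z)=\int f(z/u+\hat yx/v)\,\nu(dx).$$

Along any sequence with $v\to\infty$ and $\hat y\to y_0$, we have $z/u\to0$. By (2.1), the integral divided by $\psi(v)$ tends to $\mu f(y_0)$. Compactness of $\{\|\hat y\|\le K\}$ gives the first claim.

The left side of (5.1) is at least $\nu\{x:|\hat yx|>2v\}$. By the same compactness argument, this is at least $3^{-\alpha}\psi(v)/K$ for all $v$ beyond a fixed threshold. Monotonicity in $v$ covers the smaller values. □

LEMMA 5.2. *Assume* (G) *and put $u_0=4\langle z_0\rangle$. There are $c,C,M>0$ such that the following hold for $0<t\le T$ and $u>0$, with $p_s=F_s(KM)$.*

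(i) *If $u\ge u_0$, then*

$$F_t(u)\le C\int_0^t\mathrm E[\psi(u/\langle Z_s\rangle);\langle Z_s\rangle\le u]\,ds.$$

*Consequently, for all $u>0$, $F_t(u)\le1_{\{u<u_0\}}+C\int_0^t\widetilde F_s(u)ds$ and $F_t(u)\le\Phi_{Ct}(u/u_0)$. This part uses only $\|\hat Y\|\le K$, and $C$ does not depend on $z_0$.*

(ii) $\mathrm P(\langle Z_t\rangle>u/M)\ge cF_t(u)$.

(iii) *$F_t(u)\ge c\int_0^tp_s\widetilde F_s(u)ds$. Consequently, for $0<s<t$ and $n\ge0$,*

$$F_t(u)\ge\frac{(cp_s(t-s))^n}{n!}\,\mathrm EF_s(u/\Pi_n).$$

(iv) *Uniformly in $u>0$ and locally uniformly in $t$,*

$$F_t(u)\asymp F_t(2u)\asymp\int_0^t\widetilde F_s(u)\,ds\asymp\mathrm P(|Z_t|>u).$$

PROOF. (i) Take $f\in\mathcal T$ with $1_{\{|z|\ge1/2\}}\le f\le1_{\{|z|>1/4\}}$. For $u\ge u_0$ we have $f_u(z_0)=0$ and $F_t(u)\le\mathrm Ef_u(Z_{t\wedge\tau_u})$. Dynkin's formula and Lemma 5.1 give the first inequality. The second is immediate from it, and the third follows by iteration.

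(ii) Let $\tau=\tau_u$ and $g=1/\langle\cdot\rangle$. Let $I_s$ be the indicator that $X$ has no jump of norm above $a$ in $(\tau,s]$. By (2.2), $\mathcal A_{Y_s}g(Z_{s-})\le Cg(Z_{s-})$. Hence $e^{-C(s-\tau)}g(Z_s)I_s$, $s\ge\tau$, is a supermartingale. On $\{\tau\le t\}$,

$$\mathrm E[g(Z_t)I_t\mid\mathcal F_\tau]\le e^{CT}/u,\qquad\mathrm E[I_t\mid\mathcal F_\tau]\ge e^{-T\nu(|x|>a)}=:2c .$$

With $M=e^{CT}/c$, Markov's inequality gives $\mathrm P(g(Z_t)<M/u\mid\mathcal F_\tau)\ge c$ on $\{\tau\le t\}$. This event contains $\{\xi_t>u\}$.

(iii) At most one jump in $[0,t\wedge\tau_u]$ takes $\langle Z\rangle$ above $u$, and there is such a jump only if $\xi_t>u$. By the compensation formula,

$$F_t(u)\ge\mathrm E\int_0^t1_{\{\xi_s\le u\}}\,\nu\{x:\langle Z_{s-}+Y_sx\rangle>u\}\,ds. \tag{5.2}$$

Combine this with (5.1) and with the trivial bound $TF_t(u)\ge\int_0^t\mathrm P(\xi_s>u)ds$. We get

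$$F_t(u)\ge c\int_0^t\mathrm P(R\langle Z_s\rangle>u,\ \langle Z_s\rangle>K)\,ds .$$

By (ii), the integrand is at least

$$c\,\mathrm EF_s(M\max(u/R,K))\ge cp_s\widetilde F_s(Mu)\ge c'p_s\widetilde F_s(u).$$

The last step uses $\psi(Mv)\ge c\psi(v)$. The second assertion follows by iterating on $[s,t]$, since $p$ and $F$ are nondecreasing in time.

(iv) By monotonicity, $\int_0^t\widetilde F_s\,ds\le2\int_{t/2}^t\widetilde F_s\,ds$. Also, $\widetilde F_s(u)\ge\psi(u_0)$ for $u<u_0$. Thus (i) and (iii) give $F_t(u)\asymp\int_0^t\widetilde F_s(u)ds$. The other relations follow from $\widetilde F_s(u)\asymp\widetilde F_s(2u)$ and (ii). □

The next lemma is the one that excludes creeping.

LEMMA 5.3. *Assume* (G) *and let $0<t\le T$.*

(i) *If $\mathrm ER^\alpha=\infty$, then $F_s(u)=o(F_t(u))$ for $s<t$, and $\mathrm P(\Pi_n>u)=o(F_t(u))$ for every $n$. Moreover, $\int_0^tF_s(u)ds=o(F_t(u))$ locally uniformly in $t$.*

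(ii) *If $\mathrm ER^\alpha<\infty$, there is $C$ such that $\limsup_{u\to\infty}F_t(ru)/F_t(u)\le Cr^{-\alpha}$ for all $r>0$.*

PROOF. Take any sequence $u_k\to\infty$. By Lemma 5.2(iv), the ratios $F_s(ru_k)/F_t(u_k)$ are bounded for $s\le t$ and $r$ bounded away from zero. Pass to a subsequence along which they converge for all rational $s$ and $r$, and define, for all $s\in[0,t]$ and $r>0$,

$$f_s(r)=\limsup_kF_s(ru_k)/F_t(u_k).$$

By monotonicity in both variables,

$$f_s(r)\le\liminf_kF_{s'}(ru_k/2)/F_t(u_k),\qquad s<s'\le t.$$

Apply Lemma 5.2(iii) on $[s',t]$, with $s'=(s+t)/2$, and use Fatou's lemma. For each $s<t$ we obtain $c_s>0$ such that

$$\frac{c_s^n}{n!}\,\mathrm Ef_s(r/\Pi_n)\le f_t(r/2)<\infty,\qquad n\ge0,\ r>0. \tag{5.3}$$

The mass entering from far below is measured by

$$\gamma_s=\lim_{\varepsilon\downarrow0}\limsup_k\frac1{F_t(u_k)}\int_0^s\mathrm E[\psi(u_k/\xi_v);\xi_v\le\varepsilon u_k]\,dv .$$

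By Lemma 5.2(iv), $\gamma_s$ is bounded by a constant that does not depend on the sequence. Now

$$\widetilde F_v(ru)=\mathrm E[\psi(ru/\xi_v);\xi_v\le\varepsilon u]+\mathrm EF_v(u\max(r/R,\varepsilon)).$$

In the first term, $\psi(ru/\xi_v)/\psi(u/\xi_v)$ is uniformly close to $r^{-\alpha}$ when $\varepsilon$ is small. In the second term, the quantity under the expectation divided by $F_t(u)$ is bounded, so the reverse Fatou lemma applies. Parts (i) and (iv) of Lemma 5.2 therefore give, for $0<s\le t$ and some $c_s'>0$,

$$c_s'\gamma_sr^{-\alpha}\le f_s(r)\le C\gamma_sr^{-\alpha}+C\int_0^s\mathrm Ef_v(r/R)\,dv. \tag{5.4}$$

If $\mathrm ER^\alpha=\infty$, then the left inequality in (5.4) and (5.3) with $n=1$ force $\gamma_s=0$ for all $s<t$. In this case put $g\equiv0$.

If $\mathrm ER^\alpha<\infty$, put $g_s(r)=Ae^{As}r^{-\alpha}$. Here $A\ge C\max(\gamma_t,\mathrm ER^\alpha)$ is chosen independently of the sequence. Then

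$$g_s(r)\ge C\gamma_sr^{-\alpha}+C\int_0^s\mathrm Eg_v(r/R)\,dv.$$

In both cases $D=(f-g)^+$ satisfies $D_0=0$ and

$$D_s(r)\le C\int_0^s\mathrm ED_v(r/R)\,dv,\qquad s<t. \tag{5.5}$$

In the second case (5.5) also holds for $s=t$.

Let $s_0$ be the supremum of those $s$ for which $D_v\equiv0$ for all $v\le s$. Suppose that $s_0<t$, and fix $t'\in(s_0,t)$. Iterate (5.5) $n$ times and use $D_v\le f_{t'}$ for $v\le t'$. By (5.3), for $s\in[s_0,t']$,

$$D_s(r)\le\frac{(C(s-s_0))^n}{n!}\,\mathrm Ef_{t'}(r/\Pi_n)\le\Big(\frac{C(s-s_0)}{c_{t'}}\Big)^nf_t(r/2).$$

The right side tends to zero as $n\to\infty$ if $s-s_0<c_{t'}/C$. This contradicts the definition of $s_0$. Hence $D_s\equiv0$ for $s<t$, and in the second case also $D_t\equiv0$. Since the original sequence was arbitrary, this proves (ii) and the first claim of (i).

By Lemma 5.2(iii),

$$\mathrm P(\Pi_n>u)\le\mathrm EF_{t/4}(u/\Pi_n)\le C_nF_{t/2}(u)=o(F_t(u)).$$

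Finally, monotonicity and a finite grid of times show that $F_{(t-\eta)^+}(u)=o(F_t(u))$ locally uniformly in $t$, for every $\eta>0$. The last claim of (i) follows from $\int_0^tF_s\,ds\le\eta F_t+TF_{(t-\eta)^+}$. □

LEMMA 5.4. *In the setting of Theorem* 3.3 *and its proof, $\beta$ is continuous on the sphere and $|J(z)|\le C\langle z\rangle^{\alpha-\delta^2}$. Extend $\beta$ to an element of $\mathcal H$. For every $\gamma>0$ there are $\varepsilon,C_\gamma>0$ such that, for all $z$ and $u=e^{\ell/\alpha}\ge1$,*

$$\begin{aligned}&\Big|\mathcal L_{\sigma(z)}\varphi_u(z)-\lambda\int_0^\ell\varphi_{e^{v/\alpha}}(z)\,dv-(\beta(z)+\ell J(z))1_{\{\langle z\rangle\le u\}}\Big|\\&\qquad\le\gamma\langle z\rangle^\alpha1_{\{\langle z\rangle\le u\}}+C_\gamma+C_\gamma u^\alpha1_{\{\langle z\rangle>\varepsilon u\}}.\end{aligned}$$

PROOF. Put $\varphi_u^0(z)=h(z)\chi(|z|/u)$, so that $|\varphi_u-\varphi_u^0|\le C$. Both $\phi=h$ and $\phi=\varphi_u^0$ satisfy

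$$|\phi(z+z')-\phi(z)|\le C|z'|^\delta(|z|+|z'|)^{\alpha-\delta}, \tag{5.6}$$

with $C$ independent of $u$. To see this, use $|\nabla\phi(z)|\le C|z|^{\alpha-1}$ if $|z'|\le|z|/2$, and $|\phi(z)|\le C|z|^\alpha$ otherwise. The continuity of $\beta$ follows by dominated convergence. The bound on $J$ follows from (5.6), the assumption on $\sigma-\sigma_\infty$ and $Qh=\lambda h$.

If $\langle z\rangle>\varepsilon u$, each term on the left side of the asserted inequality is at most $C_\varepsilon u^\alpha$ in absolute value. For the generator this follows from (2.2).

Suppose now that $\langle z\rangle\le\varepsilon u$ with $\varepsilon\le1/(2K)$. Put $y=\sigma(z)$ and $c_\chi=\alpha\int_1^2\chi(r)\,dr/r$. Direct integration gives

$$\int_0^\ell\varphi_{e^{v/\alpha}}(z)\,dv=\bar h(z)\big(\ell-\alpha\log\langle z\rangle+c_\chi+O(1/\langle z\rangle)\big),$$

$$\int_{|x|>1}\varphi_u^0(yx)\,\mu(dx)=\int h(yw)\big(\ell-\alpha\log|yw|+c_\chi\big)\Theta(dw).$$

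By the second identity,

$$\mathcal L_y\varphi_u(z)=(\lambda\bar h(z)+J(z))(\ell-\alpha\log\langle z\rangle+c_\chi)+B(z,u),$$

where

$$\begin{aligned}B(z,u)={}&\mathcal A_y\bar h(z)+\int_{|x|>a}\big[\varphi_u(z+yx)-\bar h(z)-\varphi_u^0(yx)1_{\{|x|>1\}}\big]\nu(dx)\\&+\int_{|x|>1}\varphi_u^0(yx)\,(\nu-\mu)(dx)-\alpha\int h(yw)\log\frac{|yw|}{\langle z\rangle}\,\Theta(dw).\end{aligned}$$

By (5.6), the first integrand is bounded by $C\langle z\rangle^\alpha(1+|x|)^{\alpha-\delta}$. The second is bounded by $C\langle z\rangle^\alpha|x|^\alpha$. Thus $|B(z,u)|\le C\langle z\rangle^\alpha$. If $|z|\to\infty$, $z/|z|\to\theta$ and $u/|z|\to\infty$, dominated convergence gives $B(z,u)/|z|^\alpha\to\beta(\theta)$. Hence

$$|B(z,u)-\beta(z)|\le\tfrac\gamma2\langle z\rangle^\alpha+C_\gamma$$

when $\varepsilon$ is small. The remaining terms, $J(z)(c_\chi-\alpha\log\langle z\rangle)$ and $\bar h(z)O(1/\langle z\rangle)$, are $o(\langle z\rangle^\alpha)$ as $|z|\to\infty$, uniformly in $u$. □

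LEMMA 5.5. *Assume* (H) *and* (P), *let $\nu$ be of Pareto type, and let $\gamma>0$. There is a $C^2$ function $g\asymp\langle\cdot\rangle$, with $|\nabla g|+\langle\cdot\rangle\|\nabla^2g\|$ bounded, such that for all small $\varepsilon>0$ and $p=\alpha(1-\varepsilon)$,*

$$\int_{|x|>1}g(z+\sigma(z)x)^p\,\nu(dx)\le\frac{(1+\gamma)\lambda}{\varepsilon}\,g(z)^p,\qquad z\in\mathbb R^d .$$

PROOF. Approximating $h$ on the sphere, choose $h_1\in\mathcal H$, positive and $C^2$ off the origin, with $Qh_1\le(1+\gamma/3)\lambda h_1$. Put $g=(h_1^{4/\alpha}+A^4)^{1/4}$. If $A$ is large, then

$$\int h_1(\sigma(z)w)\,\Theta(dw)\le(1+\gamma/2)\lambda\,g(z)^\alpha\qquad\text{for all }z. \tag{5.7}$$

For large $z$ this follows from (H) and $g^\alpha\ge h_1$, and for the remaining $z$ from $g\ge A$.

Integration by parts shows that, as $\varepsilon\downarrow0$, the measures $\varepsilon|x|^p1_{\{|x|>1\}}\nu(dx)$ have vanishing mass on bounded sets and that their images under $x\mapsto x/|x|$ converge weakly to $\Theta$. Since $g-h_1^{1/\alpha}$ is bounded,

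$$\frac{g(z+\sigma(z)x)^p}{\langle z\rangle^p|x|^p}-h_1\Big(\frac{\sigma(z)}{\langle z\rangle}\frac x{|x|}\Big)\to0$$

uniformly in $z$, as $|x|\to\infty$ and $\varepsilon\downarrow0$. The first fraction is uniformly bounded for $|x|>1$, and the functions $w\mapsto h_1(yw)$, $\|y\|\le K$, are equicontinuous. Hence

$$\frac\varepsilon{\langle z\rangle^p}\int_{|x|>1}g(z+\sigma(z)x)^p\nu(dx)-\frac1{\langle z\rangle^\alpha}\int h_1(\sigma(z)w)\Theta(dw)\to0$$

uniformly in $z$. The lemma follows from (5.7), because $(g/\langle\cdot\rangle)^{\alpha-p}\to1$ uniformly. □
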